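# On the transition from heavy traffic to heavy tails for the GI/GI/n queue: Any number of servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state waiting time $W$ of the GI/GI/$n$ queue when the processing times are regularly varying with index $\alpha>2$. Let $s=n(1-\rho)$ be the spare capacity. We give an explicit expression that determines $P(W>x)$ up to a factor $C^{s+1}$, where $C$ does not depend on $n$, $\rho$ or $x$. It covers fixed loads, conventional heavy traffic, the nondegenerate slowdown regime and the Halfin–Whitt regime at once. If $s\ge1$ and $\rho\to1$, the heavy-traffic exponent stops being correct at a waiting time of order $\log(1/(1-\rho))$, with a constant that does not depend on $n$. Unlike a single server, many servers may show a second transition, and between the two the tail decays at an exponential rate set by the fractional part of $s$. For bounded noninteger $s$ and $n\to\infty$, we obtain an approximation whose relative error vanishes uniformly on the positive axis.

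## 1. Introduction

Long delays in a first-in first-out queue with $n$ servers are usually described in one of two ways. Measure time so that the mean processing time is one. Let $\lambda$ be the arrival rate, $\rho=\lambda/n$ the traffic intensity and $s=n-\lambda$ the spare capacity. Heavy-traffic theory approximates the steady-state waiting time $W$ by
$$P(W>x)\approx \exp(-2sx/\sigma^2),\tag{1.1}$$
where $\sigma^2$ is the sum of the squared coefficients of variation of the inter-arrival and processing times. This is due to Kingman (1961) for $n=1$ and to Köllerström (1974) for fixed $n$. The same exponent appears in the diffusion-scale limit in the regime of Halfin and Whitt (1981), where $s$ is of order $\sqrt n$ [Gamarnik and Momčilović (2008), Gamarnik and Goldberg (2013)].

Heavy-tail theory gives a different answer. Suppose that the processing times are regularly varying, and let $X$ have their equilibrium distribution. If $n$ and $\rho$ are fixed and $s$ is not an integer, then
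$$P(W>x)\asymp P(X>x)^{\lceil s\rceil}\tag{1.2}$$
as $x\to\infty$, because $\lceil s\rceil$ long jobs are needed to overload the system. This was conjectured by Whitt (2000) and proved by Foss and Korshunov (2006, 2012). Blanchet and Murthy (2015) treated the integer case $n=2$, $s=1$.

For the M/G/1 queue, Olvera-Cravioto, Blanchet and Glynn (2011) found where (1.1) gives way to (1.2), and suggested that more complex systems should admit similar results. Blanchet and Lam (2013) and Denisov and Kugler (2014) extended their work to single-server queues with renewal input. With many servers the problem changes, since the number of long jobs in (1.2) grows with the system. Goldberg and Li (2017a) point out how little is known about large deviations when $n$ and $\rho$ vary together. The tail bounds of Goldberg and Li (2017b) are uniform in $n$, but they are one-sided and their polynomial order does not grow with $s$.

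This paper gives matching upper and lower bounds in all three parameters $n$, $\rho$ and $x$. They show (Corollary 2.3) that in heavy traffic the tail is organized around the two points
$$x_1=\frac{(\alpha-2)\sigma^2}{2}\log\Big(\frac1{1-\rho}\Big),\qquad x_2=\frac{x_1}{s-\lfloor s\rfloor},\tag{1.3}$$
where $\alpha$ is the tail index. To the left of $x_1$, a long wait involves no long jobs. Between $x_1$ and $x_2$, it is caused by $\lfloor s\rfloor$ long jobs together with a Gaussian fluctuation of the remaining work. To the right of $x_2$, it is caused by $\lceil s\rceil$ long jobs. For a single server $\lfloor s\rfloor=0$, so nothing happens at $x_1$, and $x_2$ is the threshold of Olvera-Cravioto, Blanchet and Glynn. In the Halfin–Whitt regime the leading-order transition occurs at $x_1\sim\frac14(\alpha-2)\sigma^2\log n$, whatever the safety-staffing constant. Beyond that point about $s$ long jobs act together.

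## 2. The main results

The processing times are i.i.d. copies of $V$, where $EV=1$ and $\bar F(t)=P(V>t)$ is regularly varying with index $-\alpha$, $\alpha>2$. The inter-arrival times are i.i.d. copies of $\chi/\lambda$, independent of the processing times. We assume that $E\chi=1$ and that $\chi$ has a finite moment of some order greater than two. Thus $\sigma^2=\operatorname{Var}V+\operatorname{Var}\chi$. The law of $W$ is the limit of the waiting time distributions in a system that starts empty. Let $X$ have density $\bar F$, and put
$$b(t)=\lambda P(X>t),\qquad K=s+1,\qquad k^*=\lfloor 2s\rfloor+2 .$$

The form of the answer can be guessed as follows. In an infinite-server system, $b(t)$ is the mean number of jobs of age greater than $t$. So $k$ servers are held by long jobs throughout a period of length $t$ with probability about $b(t)^k/k!$. The other servers then act as one fast server with spare capacity $s-k$, which must build a backlog of about $nx$. If $k>s$, this takes time $nx/(k-s)$ and costs nothing. If $k<s$, it takes time $nx/(s-k)$ and has probability $e^{-2(s-k)x/\sigma^2}$. If $k$ is very close to $s$, it takes a diffusive time. Accordingly, for $x\ge1$ define
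$$t_k=\frac{nx}{|s-k|+K/x},\qquad p_k=\frac{b(t_k)^k}{k!}\,e^{-2(s-k)^+x/\sigma^2},\qquad \omega=1+\frac{x}{1+sx},$$
and
$$\Psi(x)=p_0+\omega\sum_{k=1}^{k^*}p_k .$$
The factor $\omega$ is at most 3 when $s\ge1/2$. For small $s$ it accounts for the slow draining of a backlog.

**Theorem 2.1.** *Fix $\rho_0\in(0,1)$. There is a constant $C$, depending only on $\rho_0$ and the laws of $V$ and $\chi$, such that*
$$C^{-(s+1)}\le\frac{P(W>x)}{\Psi(x)}\le C^{s+1}$$
*for all $n\ge1$, all $\rho_0\le\rho<1$ and all $x\ge1$.*

For bounded $s$ this determines the tail up to a constant factor. In particular, it contains (1.2) and the finite-variance estimate of Blanchet and Murthy (2015), under our assumption on $\chi$. For $s\to\infty$ it determines $\log P(W>x)$ up to $O(s)$, which is of lower order whenever $x\to\infty$.

The regime in which $s$ stays bounded and $n\to\infty$ is known as nondegenerate slowdown [Atar (2012)]. Here the constant can be removed. For noninteger $s$ put $m=\lfloor s\rfloor$. Let $\nu(du,dv)=\alpha(\alpha-1)v^{-\alpha-1}\,du\,dv$ on $(0,\infty)^2$, and define
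$$\Theta(s)=\frac1{(m+1)!}\,\nu^{m+1}\Big\{(m+1-s)\min_{i\le m+1}u_i>1+\sum_{i=1}^{m+1}(u_i-v_i)^+\Big\}.$$
This constant is positive and finite, and it equals $(1-s)^{\alpha-1}/s$ when $s<1$. With $\bar x=x\vee1$, put
$$q_k=\frac1{k!}\,b\Big(\frac{n\bar x}{s-k}\Big)^ke^{-2(s-k)x/\sigma^2}\quad(0\le k\le m),\qquad q_{m+1}=\Theta(s)\,b(n\bar x)^{m+1},$$
and $\Phi(x)=q_0+\dots+q_{m+1}$.

**Theorem 2.2.** *Suppose also that $V$ is nonlattice and that $Ee^{\theta\chi}<\infty$ for some $\theta>0$. Let $\mathcal S$ be a compact subset of $(0,\infty)$ that contains no integer. Then*
$$\sup_{s\in\mathcal S}\ \sup_{x\ge0}\ \Big|\frac{P(W>x)}{\Phi(x)}-1\Big|\to0$$
*as $n\to\infty$.*

The thresholds (1.3) follow by comparing terms. Write $\ell=\log(1/(1-\rho))$ and $\kappa=(\alpha-2)\sigma^2/2$, so that $x_1=\kappa\ell$.

**Corollary 2.3.** *(a) Let $\rho\nearrow1$ while $n\ge1$ varies in any way. Suppose that $(s\wedge1)\zeta$ stays in a compact subset of $(0,\infty)$. Then*
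$$-\log P(W>\zeta\kappa\ell)\sim(\alpha-2)\,\ell\,\min\big\{s\zeta,\ \lfloor s\rfloor+(s-\lfloor s\rfloor)\zeta,\ \lceil s\rceil\big\}.$$

*(b) Let $s\ge2$, $\rho\ge\rho_0$ and $x\ge1$, and put $Z=(1-\rho)^{-1}P\big(X>x/(1-\rho)\big)e^{2x/\sigma^2}$. There is a constant $C$, as in Theorem 2.1, such that*
$$\begin{aligned}|\log P(W>x)+2sx/\sigma^2|&\le Cs&&\text{if }Z\le1,\\ \log P(W>x)+2sx/\sigma^2&\ge (s/4)\log Z-Cs&&\text{if }Z\ge1.\end{aligned}$$

Part (b) locates the first transition more precisely than (1.3). For Poisson arrivals, $Z=1$ is essentially the equation that matches the two M/G/1 approximations at the level $x/(1-\rho)$. So two or more spare servers move the transition towards the origin by the factor $1-\rho$, and further servers have no effect on it at this precision.

**Corollary 2.4.** *Under the assumptions of Theorem 2.2, fix $\varepsilon\in(0,1)$. As $n\to\infty$, the following hold uniformly in $s\in\mathcal S$ and in the stated ranges of $x$.*

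*(a) $P(W>x)\sim e^{-2sx/\sigma^2}$ for $0\le x\le(1-\varepsilon)x_1$.*

*(b) $P(W>x)\sim \frac1{m!}\,b\big(\frac{nx}{s-m}\big)^m e^{-2(s-m)x/\sigma^2}$ for $(1+\varepsilon)x_1\le x\le(1-\varepsilon)x_2$.*

*(c) $P(W>x)\sim\Theta(s)\,b(nx)^{m+1}$ for $x\ge(1+\varepsilon)x_2$.*

*When $s<1$, the conclusion of (a) holds up to $(1-\varepsilon)x_2$.*

We do not treat $\alpha\le2$. We also do not identify the exact prefactor when $s$ is an integer or is unbounded.

We close with the sources of the ideas used below. Counting long jobs as lost servers goes back to Whitt (2000) and to Foss and Korshunov. The diffusive time scale near integer loads was found by Blanchet and Murthy (2015). Constants of the type $\Theta(s)$ occur for fluid queues with M/G/$\infty$ input in Borst and Zwart (2005), and Mandjes and Borst (2000) study overflow caused by many long sessions in fluid models. Our truncation and tilting follow Fuk and Nagaev (1971). The convolution equation in Lemma 3.3 is a fluid version of the one in Reed (2009).

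## 3. Proofs

We first set up the model and prove two lemmas. We then prove Theorem 2.1, Theorem 2.2 and the corollaries, in that order. Throughout, $C$ is a generic constant that does not depend on $n$, $\rho$, $x$, $k$ or $L$.

Fix $0<\delta<1\wedge(\alpha-2)$ with $E\chi^{2+\delta}<\infty$, and put $\gamma=\delta/4$. If $y\ge1$ and $h=y^{1-\gamma}$, then $h^{-1-\delta}\le y^{-1-2\gamma}$. By the theorems of Karamata and Potter [Bingham, Goldie and Teugels (1987), Section 1.5], for $1/6\le t\le t'$,
$$b(t)\asymp nt\bar F(t),\qquad C^{-1}(t/t')^{\alpha}\le b(t')/b(t)\le C(t/t')^{1+\delta}.\tag{3.1}$$

For $x\ge1$ put $z=nx/K$. Since $K\le2n$, we have $z\ge x/2$. Also $z/3\le t_k\le zx$ for $k\le k^*$, and $t_{k^*}\le z$. Moreover $b(z/3)\le CK$ and $b(t)\ge C^{-1}Kt^{-\alpha}$ for $t\ge1/6$. As $k^*\le2K$, it follows that
$$p_k\le C^Ke^{-2(s-k)^+x/\sigma^2},\qquad p_{k^*}\ge C^{-K}z^{-2\alpha K}.\tag{3.2}$$
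Let $\mathcal L=\{z,2z,4z,\dots\}$. For fixed $\varepsilon>0$ and $1\le k\le k^*$, (3.1) gives
$$\sum_{L\in\mathcal L,\ L\ge\varepsilon t_k}b(L)^k\le C^Kb(t_k)^k.\tag{3.3}$$

We use the minimal stationary version of the queue [Kiefer and Wolfowitz (1955); Asmussen (2003), Chapter XII], with customers numbered backwards in time. Customer $j\in\mathbb Z$ arrives at $-T_j$, where $T_0=0$ and $T_j-T_{j-1}=\chi_j/\lambda$. It is served during $[B_j,B_j+V_j)$. Thus $W=B_0$, and $B_j$ is nonincreasing in $j$.

Let $N$ be the least $j\ge0$ with $B_j=-T_j$. All servers are busy while a customer waits, and also from the previous arrival until that customer arrives. Hence
$$\text{all $n$ servers work on customers $j\ge1$ throughout }[-T_N,W).\tag{3.4}$$
In particular $N<\infty$ a.s., since otherwise the law of large numbers would give $\lambda\ge n$.

The customers $i<l\le j$ all start during $[B_j,B_i]$. Therefore, for every $v>0$,
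$$n(B_i-B_j+v)\ge\sum_{i<l\le j}V_l\wedge v.\tag{3.5}$$
This inequality lets us measure elapsed time by counting customers, however congested the system is. Put $a=E(V\wedge1)$, $A=2\alpha+1$ and
$$R_i(h)=\sum_{j>i}(B_j+V_j\wedge h-B_i)^+ .$$

**Lemma 3.1.** *There are constants $C_0,C_1$ with the following property. Let $h\ge1$, $L\ge3$ and $L^{2K}\ge n$. With probability at least $1-L^{-AK}$, for all $0\le i\le\lambda L$ and $j>i$,*
$$B_i-B_j\ge\frac{a(j-i)}{2n}-w,\qquad R_i(h)\le R,$$
*where $w=1+C_0K(\log L)/n$ and $R=C_1(n+hK\log L)$.*

*Proof.* There are at most $L^{4K}$ values of $i$. Choose $\theta_0>0$ with $E\exp(\theta_0(a/2-V\wedge1))\le1$. Then
$$P\Big(\sup_{j>i}\sum_{i<l\le j}(a/2-V_l\wedge1)>H\Big)\le e^{-\theta_0H}.$$
Taking $H=C_0K\log L$ with $C_0$ large, and $v=1$ in (3.5), gives the first claim.

When the first claim holds, $R_i(h)\le\sum_{j>i}U_j$, where $U_j=(V_j\wedge h)1(V_j>a(j-i)/(2n)-w)$. The $U_j$ are independent and take values in $[0,h]$. Their means add up to at most $(2n/a)E[V(V+w)]\le C(n+K\log L)$. Since $E\exp(\sum U_j/h)\le\exp(2\sum EU_j/h)$, Markov's inequality gives the second claim. $\square$

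The condition $L^{2K}\ge n$ holds whenever $L\ge z\vee3$.

**Lemma 3.2.** *Let $0\le k<n$, $c=s-k$ and $\beta=(n-k)/\lambda$. Let $V'$ be either $V\wedge h$ or $V1(V\le h)$, and put $\psi(\theta)=\log Ee^{\theta(V'-\beta\chi)}$. Uniformly in $h\ge1$ and $0\le\theta\le1/h$,*
$$\psi(\theta)=-c\theta/\lambda+\sigma^2\theta^2/2+O\big(\theta h^{-1-\delta}+\theta^2|c|/\lambda\big),$$
$$\psi'(\theta)=-c/\lambda+\theta(\operatorname{Var}V+\beta^2\operatorname{Var}\chi)+O(h^{-1-\delta}),\qquad\psi''(\theta)=O(1).$$

*Proof.* Put $\xi=V'-\beta\chi$. Then $\beta=1+c/\lambda\le1/\rho_0$, $E|\xi|^{2+\delta}\le C$ and $\theta\xi\le1$. For $u\le1$ we have $|e^u-1-u|\le C|u|^{1+\delta}$ and $|e^u-1-u-u^2/2|\le C|u|^{2+\delta}$. Hence
$$\psi(\theta)=\theta E\xi+\theta^2\operatorname{Var}\xi/2+O(\theta^{2+\delta}),\qquad \psi'(\theta)=E\xi+\theta\operatorname{Var}\xi+O(\theta^{1+\delta}),$$
and $\psi''(\theta)\le C$. Finally, $E\xi=-c/\lambda+O(h^{-1-\delta})$ and $\operatorname{Var}\xi=\operatorname{Var}V+\beta^2\operatorname{Var}\chi+O(h^{-\delta})$. $\square$

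### Proof of Theorem 2.1

It suffices to consider $x\ge x_0$, for a large constant $x_0$ chosen after all other constants. Indeed, for $1\le x\le x_0$ we have $C^{-K}\le\Psi(x)\le C^K$ by (3.2), and $P(W>x_0)\le P(W>x)\le1$.

**Upper bound.** We may assume that $sx>K$, since otherwise $p_0\ge C^{-K}$.

*Step 1: counting long jobs.* For $L\in\mathcal L$ let $\mathcal T_L=[L/2,L]$, except that $\mathcal T_z=[0,z]$. Put $\eta=\gamma\rho_0/(16(\alpha+1))$ and $J=\lceil(2+4/a)nL\rceil$. Call customer $j\ge1$ *giant* if
$$j\le J\text{ and }V_j>\eta L,\qquad\text{or}\qquad j>J\text{ and }V_j>aj/(4n).$$
By (3.1), the mean number $\Lambda$ of giants satisfies $\Lambda\le Cb(L)\le CK$. Let $E(L,k)$ be the event that $W>x$, $N/\lambda\in\mathcal T_L$ and there are exactly $k$ giants. Then $P(E(L,k))\le\Lambda^k/k!$.

We have $\sum_{k\ge k^*}\Lambda^k/k!\le e^\Lambda\Lambda^{k^*}/k^*!$. So by (3.3) the pairs $(L,k)$ with $k\ge k^*$ contribute at most $C^Kp_{k^*}$.

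Now let $k<k^*$, $c=s-k$ and $\varepsilon_0=\rho_0/8$. If $cx\le K$, then $k\ge1$, and by (3.3) the scales $L\ge\varepsilon_0t_k$ contribute at most $C^Kp_k$. It remains to treat the pairs with
$$cx>K\qquad\text{or}\qquad L<\varepsilon_0t_k.\tag{3.6}$$

*Step 2: one pair $(L,k)$.* If $L<\varepsilon_0t_k$, then $|c|L\le\lambda x/8$, and $|c|\le\lambda/4$ because $L\ge z$. So in both cases of (3.6), $n-k\ge3\lambda/4$. Put
$$g(t)=(n-k)x+ct,\qquad D=nx+c^+L,\qquad y=\eta\min(L,2D),\qquad h=y^{1-\gamma}.$$
In both cases of (3.6),
$$\rho_0D/2\le g(t)\le D\ \text{ on }\mathcal T_L,\qquad |c|L\le D\le2KL,\qquad D^2\ge nL.$$
Consequently $y\ge\eta z$, $D\le CKy$ and $\log L\le C\log y$.

We discard two events. The first is the exceptional event of Lemma 3.1. The second is that there are $k$ giants and some $j\le J$ has $y<V_j\le\eta L$. The second event is empty unless $2D<L$, and then its probability is at most $C(\Lambda^k/k!)\,nL\bar F(D)$.

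On the rest of $E(L,k)$ we add up the service given during the period in (3.4).

- Each giant receives at most $T_N+W$.
- By Lemma 3.1, the choice of $J$ and $w\le L$, a nongiant with $j>J$ has left by time $B_N$.
- The customers with $j>N$ and $V_j\le h$ receive at most $R$ in total.

With $Y=\sum_{j\le J}V_j1(h<V_j\le y)$ we obtain
$$S_N:=\sum_{j=1}^NV_j1(V_j\le h)-(n-k)T_N\ \ge\ (n-k)x-Y-R.\tag{3.7}$$

Condition on the sequence $(V_j1(V_j>h))_j$, which determines $Y$ and the giants. The variables $V_j1(V_j\le h)$ remain independent, and each is stochastically smaller than $V\wedge h$. Let $\psi$ be as in Lemma 3.2 with $V'=V\wedge h$. By Doob's inequality, the conditional probability that (3.7) holds for some $N$ with $N/\lambda\in\mathcal T_L$ is at most
$$\exp\Big(-\theta\big((n-k)x-Y-R\big)+\max_{t\in\mathcal T_L}\lambda t\,\psi(\theta)\Big).\tag{3.8}$$

Suppose that $0\le\theta\le\min\{\gamma(\log y)/y,\ CD/(nL)\}$. Then $\theta h\le1$ and $\theta R\le CK$. Moreover,
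$$\lambda L\big(\theta h^{-1-\delta}+\theta^2|c|/\lambda\big)\le CKy^{-\gamma},\qquad \log Ee^{\theta Y}\le J\theta e^{\theta y}E[V;V>h]\le CKy^{-\gamma}.\tag{3.9}$$
Giants do not contribute to $Y$, so $E[e^{\theta Y};\,k\text{ giants}]\le(\Lambda^k/k!)Ee^{\theta Y}$. Put $\phi(\theta,t)=\theta g(t)-\lambda\sigma^2\theta^2t/2$. By Lemma 3.2, the expectation of (3.8) on the event that there are $k$ giants is at most
$$C^K\frac{b(L)^k}{k!}\exp\Big(-\min_{t\in\mathcal T_L}\phi(\theta,t)\Big).$$

Let $G$ be the minimum of $g(t)^2/(2\lambda\sigma^2t)$ over $\mathcal T_L$, attained at $t^*$. Put $\theta^*=g(t^*)/(\lambda\sigma^2t^*)$. We have $t^*\ge\rho_0L/2$; for $L=z$ and $c>0$ this holds because $(n-k)x/c\ge\rho_0z$. Hence $\theta^*\le CD/(nL)$.

The function $\phi(\theta^*,\cdot)$ is linear, and its slope is the derivative of $g(t)^2/(2\lambda\sigma^2t)$ at $t^*$. So its minimum over $\mathcal T_L$ is $G=\theta^*g(t^*)/2$. If $\theta^*\le\gamma(\log y)/y$, we take $\theta=\theta^*$. Otherwise we take $\theta=\gamma(\log y)/y$, and concavity in $\theta$ gives $\phi(\theta,t)\ge(\theta/\theta^*)G\ge\theta\rho_0D/4$. Altogether,
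$$P(E(L,k))\le C^K\frac{b(L)^k}{k!}\Big[e^{-G}+y^{-4(\alpha+1)\eta D/y}+1(2D<L)\,nL\bar F(D)\Big]+L^{-AK}.\tag{3.10}$$

*Step 3: summation.* By (3.2), the terms $L^{-AK}$ add up to at most $C^Kp_{k^*}$. We treat the three terms in brackets in turn.

For the first term, note that
$$\frac{g(t)^2}{2\lambda\sigma^2t}\ge\frac{2c^+x}{\sigma^2}+\frac{((n-k)x-|c|t)^2}{2\lambda\sigma^2t}.$$
If $L<\varepsilon_0t_k$, the last fraction is at least $C^{-1}nx^2/L\ge C^{-1}Kt_k/L$, while $b(L)^k\le C^K(t_k/L)^{2\alpha K}b(t_k)^k$. So these scales contribute at most $C^Kp_k$. For $k\ge1$, the remaining scales are handled by (3.3). For $k=0$ we have $t_0\asymp nx/s$. There are boundedly many scales in $[\varepsilon_0t_0,8t_0]$, and for $L>8t_0$ the last fraction is at least $C^{-1}L/t_0$. Thus the first term contributes at most $C^Kp_k$ for every $k$.

For the second term, suppose first that $2D<L$. It then equals $y^{-2(\alpha+1)}\le D^{-\alpha-1}$ and is absorbed by the third term. Suppose next that $d=D/L\ge1/2$, and put $k'=\min(k^*,k+\lceil d\rceil)$. Since $\lceil d\rceil\le2d$, the second term equals
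$$y^{-4(\alpha+1)d}\le L^{-\alpha(k'-k)}\le(Cb(L)/K)^{k'-k}.$$
Its contribution is therefore at most $C^Kb(L)^{k'}/k'!$. Either $k'=k^*$ or $k'-s\ge d-c\ge nx/L$. In both cases $k'>s$ and $L\ge t_{k'}$. By (3.3), the total is at most $C^K\Psi(x)$.

The third term is present only if $L>2nx$ and $c<1/2$. In that case $k+1>s$ and $t_{k+1}\le2nx$. For $k\ge1$, (3.1) gives
$$\sum_{L>nx}b(L)^k\,nL\bar F(nx)\le C^Kb(nx)^{k+1}\le C^Kk!\,p_{k+1}.$$
For $k=0$,
$$\sum_LnL\bar F(nx+sL)\le Cb(nx)/s\le C\omega p_1,$$
because $sx\ge1$. This proves the upper bound.

**Lower bound.** Choose $k\le k^*$ for which $p_k$ is largest, and put $c=s-k$. By (3.2), $p_k\ge C^{-K}z^{-2\alpha K}$ and $c^+x\le CK\log z$. We apply Lemma 3.1 with $L=z$ and $h=z^{1-\gamma}$. For $x_0$ large, $R\le nx$ and $w\le nx$. Let $N_1=\lceil C_2nt_k\rceil$, where $C_2\ge1$ is chosen below.

Suppose for now that $k<n$. Let $\hat S_i=\sum_{j\le i}V_j\wedge h-(n-k)T_i$, and let $\tau$ be the first $i$ with $\hat S_i>(n-k)x+R$. We tilt the increments with parameter
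$$\theta=\frac{2c^+}{\lambda\sigma^2}+\frac1z\le\frac{C\log z}z .$$
Since $h^{-1-\delta}\le z^{-1-2\gamma}$, Lemma 3.2 shows that the tilted drift is at least $C^{-1}(|c|/\lambda+1/z)\ge C^{-1}x/t_k$. So under the tilted law $\hat S_{N_1}$ has mean at least $C^{-1}C_2nx$. Its variance is at most $CC_2(nx)^2$, since $t_k\le nx^2$. For $C_2$ large, Chebyshev's inequality shows that $\tau\le N_1$ with tilted probability at least $1/2$.

Next, $-c\theta/\lambda+\sigma^2\theta^2/2\ge0$, $N_1\theta\le Cnx=CKz$ and $N_1|c|/\lambda\le Cnx$. Hence $N_1\psi(\theta)\ge-CK$ by Lemma 3.2. The overshoot at $\tau$ is at most $h$, and
$$\theta\big((n-k)x+R+h\big)\le\frac{2c^+x}{\sigma^2}+\frac{2(c^+x)^2}{\lambda\sigma^2x}+CK\le\frac{2c^+x}{\sigma^2}+CK.$$
Undoing the change of measure gives
$$P(\tau\le N_1)\ge C^{-K}e^{-2c^+x/\sigma^2}.$$

Choose a constant $C_3$ with $C_3t_k\ge x+4N_1/\lambda$, and consider two more events.

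- $T_{2N_1}\le4N_1/\lambda$. This has probability at least $1/2$.
- At least $k$ customers $N_1<j\le2N_1$ have $V_j>C_3t_k$. Since $N_1\ge2k$ and $N_1\bar F(C_3t_k)\asymp b(t_k)\le CK$, this has probability at least $C^{-K}b(t_k)^k/k!$.

These events and $\{\tau\le N_1\}$ are increasing in the independent variables $V_j$ and $-\chi_j$. Such events are positively correlated [Harris (1960)], so all three occur with probability at least $C^{-K}p_k$.

Suppose that they occur, that $R_0(h)\le R$ and that $W\le x$. The $k$ long jobs start by time $B_\tau$ and end after time $x$. Therefore customers $1,\dots,\tau$ receive at most $(n-k)(x+T_\tau)$ units of service by time $W$. They also receive at least $\sum_{j\le\tau}V_j\wedge h-R$, which contradicts the definition of $\tau$. If $k\ge n$ we omit the event $\{\tau\le N_1\}$, since $W\le x$ would leave no server free for customer 0. In either case,
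$$P(W>x)\ge C^{-K}p_k-z^{-AK}\ge\tfrac12C^{-K}p_k,$$
because $A>2\alpha$ and $x_0$ is large. This proves the lower bound when $\omega$ is at most any given constant $\omega_0$.

Finally, let $\omega>\omega_0>3$. Then $s<1/2$ and $\Psi(x)\le p_0+C\omega b(nx)$, so it remains to show that $P(W>x)\ge C^{-1}\omega b(nx)$. Take $k=0$ in $\hat S$, and let $N_2=\lfloor\omega n^2x\rfloor$. As $\omega s\le2$ and $\omega\le2x$, the mean and the standard deviation of $\hat S_{N_2}$ are $O(nx)$. By Kolmogorov's inequality there is a constant $C_4$, not depending on $\omega_0$, such that $\min_{i\le N_2}\hat S_i\ge-C_4nx$ with probability at least $1/2$.

Put $C_5=2(C_4+5)/a$ and $\omega_0=4C_5+3$. We have $\omega b(nx)\le C$. Hence, with probability at least $C^{-1}\omega b(nx)$, some $j\in(C_5n^2x,N_2]$ has $V_j>(C_4+4)nx$. This event and the previous one are again positively correlated.

Suppose that both occur, together with the event of Lemma 3.1. Then $W-B_j\ge(C_4+4)nx$, so customer $j$ receives at least this much service by time $W$. Adding up the service given during $[-T_j,W]$, we get
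$$nW\ge\hat S_j+(C_4+4)nx-R-h>nx.$$
Since $z^{-AK}$ is negligible compared with $b(nx)$, the proof is complete. $\square$

The proof above allows an error of order $n$ in the residual work, and this is the main source of the factor $C^K$. For Theorem 2.2 we must show that the residual work is almost deterministic, even during a long delay. Put $\mu=EV^2/2$ and
$$R_i'(h)=\sum_{j>i}\big(B_j+V_j1(V_j\le h)-B_i\big)^+ .$$

**Lemma 3.3.** *Under the assumptions of Theorem 2.2, let $n^{1/2}\le h\le n^{1-\gamma/2}$. For all $\varepsilon>0$ and $A'>0$, as $n\to\infty$,*
$$P\big(|R_0'(h)-n\mu|>\varepsilon n\big)=O(n^{-A'}).$$

*Proof.* With probability $1-O(n^{-A'})$ the following statements all hold.

1. $|T_j-j/n|\le n^{-1/4}$ for $|j|\le n\log n$.
2. $B_i-B_j\ge a(j-i)/(2n)-2$ for $|i|\le n^2$ and $j>i$.
3. When the indices $|j|\le n\log n$ are split into consecutive blocks of length $\lfloor\sqrt n\rfloor$, the empirical tail of the $V_j$ in each full block is uniformly within $n^{-1/8}$ of $\bar F$.
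4. For $|i|\le n^2$ and integers $1\le Q\le\log n$,
$$\sum_{j>i+Qn}(V_j\wedge h)\,1\big(V_j>a(j-i)/(2n)-2\big)\le CQ^{-\delta}n.$$
5. $\big|\sum_{j\ge1}(V_j1(V_j\le h)-j/n)^+-n\mu\big|\le\varepsilon n/2$.

Here (1) is Chernoff's bound, and (2) is Lemma 3.1 with $L$ a large power of $n$, together with stationarity. Statement (3) is the Dvoretzky–Kiefer–Wolfowitz inequality. Statements (4) and (5) follow from Bernstein's inequality, since the summands are independent, lie in $[0,h]$ and have total mean $O(n)$.

The rest of the argument is deterministic. Take any sequence of sample paths, indexed by $n$, that satisfy (1)–(5). Define $\Gamma_n$ by $\Gamma_n(0)=0$ and
$$\Gamma_n(t')-\Gamma_n(t)=n^{-1}\#\{j:B_0+t<B_j\le B_0+t'\},\qquad t<t'.$$
By (2), this increment is at most $C(1+t'-t)$ for $t'$ in a compact set and $n$ large. By Helly's theorem, along a subsequence $\Gamma_n$ converges to a nondecreasing function $\Gamma$ at its continuity points.

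Fix $t$, and let $i$ be the last customer to start by time $B_0+t$. Then $|i|=O(n)$. The number of busy servers at that time is $\sum_{j\ge i}1(V_j>B_0+t-B_j)$, and the thresholds in this sum are monotone in $j$. In each block we bound them by their first and last values and apply (3). The resulting errors telescope. Thus, for $j\le i+Qn$, replacing the indicators by $\bar F(B_0+t-B_j)$ changes the sum by $o(n)$. By (2) and (4), the terms $j>i+Qn$ contribute $O(Q^{-\delta}n)$ to either sum. So the fraction of busy servers is
$$\int[\Gamma_n(t)-\Gamma_n(t-v)]\,F(dv)+o(1),\tag{3.11}$$
where $F$ is the law of $V$.

This fraction is at most one, and it equals one if some customer is waiting. If nobody is waiting, every customer who arrived during the preceding $v$ time units also started during that period. Then (1) gives $\Gamma_n(t)-\Gamma_n(t-v)\ge v-o(1)$ for each $v$, so (3.11) is at least $EV-o(1)$. In both cases (3.11) tends to one.

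By dominated convergence, $\Delta(t)=\Gamma(t)-t$ satisfies $\Delta=\Delta*F$ almost everywhere. Convolve $\Delta$ with a smooth function of compact support. The result solves the same equation and has a bounded continuous derivative. Since $F$ is nonlattice, the Choquet–Deny theorem says that bounded continuous solutions of this equation are constant [Feller (1971), Chapter XI]. So the derivative is constant, and it vanishes because $EV\ne0$. Thus $\Delta$ is constant almost everywhere.

By monotonicity, $\Gamma_n(t)\to t$ locally uniformly. Hence $B_0-B_j=j/n+o(1)$ uniformly in $0\le j\le Qn$. By (2) and (4), $R_0'(h)$ differs from the sum in (5) by $o(n)+O(Q^{-\delta}n)$. Since $Q$ and the sequence of paths were arbitrary, $|R_0'(h)-n\mu|\le\varepsilon n$ under (1)–(5) for all large $n$. $\square$

### Proof of Theorem 2.2

It suffices to consider sequences $n\to\infty$ along which $s$ converges. We may also assume that $x$ is bounded or $x\to\infty$, and that $x=O(\log n)$ or $x/\log n\to\infty$. Put $r=n\bar x$. Then $b(r)\to0$ and $\Phi(x)\ge C^{-1}r^{-\alpha(m+1)}$. For $x\ge1$ we have $t_k\asymp r$ for all $k\le k^*$, and $\Phi\asymp\Psi$. If $x$ is bounded, then $\Phi\sim q_0$. If $x/\log n\to\infty$, then $\Phi\sim q_{m+1}$.

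*The constant.* To a point $(u_i,v_i)$ attach the interval $I_i=[u_i-v_i,u_i]$. For a finite configuration of points put $f(u)=\sum_i|I_i\cap[0,u]|$.

Consider $m+1$ points, and let $\varphi=\sup_{u\ge0}(f(u)-su)$. The function $f(u)-su$ is convex up to $\min_iu_i$ and decreasing afterwards. It can be positive only where every $|I_i\cap[0,u]|$ exceeds $(s-m)u$. It follows that
$$\varphi=\Big((m+1-s)\min_iu_i-\sum_i(u_i-v_i)^+\Big)^+,\qquad \Theta(s)=\frac{\nu^{m+1}\{\varphi>1\}}{(m+1)!}.$$
The points with $|I\cap[0,u]|>(s-m)u$ for some $u\in[t,2t]$ have $\nu$-measure $O(t^{1-\alpha})$. Summing over dyadic $t\ge1$ shows that $\Theta(s)<\infty$. By scaling, $\nu^{m+1}\{\varphi>t\}=t^{-(\alpha-1)(m+1)}\nu^{m+1}\{\varphi>1\}$. So the level sets $\{\varphi=t\}$, $t>0$, are null, and $\Theta$ is continuous on $\mathcal S$.

*Reduction to a finite horizon.* Fix a large $M$ and put $L=Mr$. In the upper bound of Theorem 2.1, keep only the scales $L'\ge L$. Since $t_k\asymp r$, each sum there is dominated by a geometric series with terms $C(r/L')^\delta\Psi$. Therefore
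$$P(W>x,\ N>\lambda L)\le CM^{-\delta}\Phi(x).\tag{3.12}$$
That argument assumed that $x$ exceeds a constant $x'>x_0\vee(K/s)$. For $x\le x'$ we run it at level $x'$, with $R$ replaced by $R+nx'$, which changes only the constant.

We use the giants of scale $L$, now with a small $\eta$ chosen below. We take $y=\eta L$, $h=y^{1-\gamma}$, and $J$, $Y$, $R$ as before. There is a sequence $\varepsilon_n\to0$ such that, with probability $1-o(\Phi)$, the following hold for all $0\le i\le\lambda L$ and $j>i$:

- the conclusions of Lemma 3.1;
- $|T_i-i/\lambda|\le\varepsilon_nr$;
- $B_i-B_j\ge(1-\varepsilon_n)(j-i)/\lambda-\varepsilon_nr$;
- if $x=O(\log n)$, also $|R_i'(h)-n\mu|\le\varepsilon_nn$.

The second statement is Chernoff's bound, and the fourth is Lemma 3.3 with a union bound. The third follows from (3.5) with $v$ large, as in Lemma 3.1 with $H=\log^2r$. From now on we work on this event.

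To customer $j$ attach the point $u_j=(1-\varepsilon_n)j/(\lambda r)$, $v_j=V_j/r$. By Karamata's theorem, the mean measure of the points of the giants, divided by $b(r)$, converges weakly to a finite restriction of $\nu$. Write $S_i^{(k)}=\sum_{j\le i}V_j1(V_j\le h)-(n-k)T_i$.

**Upper bound.** Suppose that $W>x$ and $N=u\lambda r\le\lambda L$, and that there are $k$ giants, where $k\le m+1$. Larger $k$ has probability $O(b(r)^{m+2})=o(\Phi)$.

During $[-T_N,x)$, a giant $j\le N$ receives at most $\min(V_j,T_j+x)$. A giant $j>N$ receives at most $\min\{(V_j-B_N+B_j)^+,T_N+x\}$. Both bounds are at most $r|I_j\cap[0,u]|+o(r)$. If $x\to\infty$, then $R=o(r)$, and (3.4) gives
$$S_N^{(k)}\ge r-Y+r\big(ku-f(u)\big)-o(r).\tag{3.13}$$

The customers with $V_j\le h$ receive exactly $\sum_{j\le N}V_j1(V_j\le h)+R_N'(h)-R_0'(h)$ during $[-T_N,W)$. So if $x=O(\log n)$, (3.4) also gives
$$S_N^{(k)}\ge(n-k)x-Y-o(n).\tag{3.14}$$

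We condition on the giants and apply Doob's inequality as in (3.8). For $\theta\le\min\{\gamma(\log y)/y,\ C/n\}$, both errors in (3.9) are $o(1)$. Let $k\le m$, $c=s-k$ and $\theta_c=2c/(\lambda\sigma^2)$.

If $x/\log n\to\infty$, take $\theta=\gamma(\log y)/y\le\theta_c$ in (3.13), and note that $f(u)\le ku$. The conditional probability is at most $y^{-\gamma/(2\eta M)}$, which is $o(\Phi)$ for small $\eta$.

If $x=O(\log n)$, choose $\eta$ so small that $2\theta_c\le\gamma(\log y)/y$. Taking $\theta=\theta_c$ in (3.14) bounds the conditional probability by $(1+o(1))e^{-2cx/\sigma^2}$. This settles the case $k=0$. It also settles the case of bounded $x$, in which giants occur with probability $o(1)$.

Now let $x\to\infty$, still with $x=O(\log n)$, and fix a small $\varepsilon>0$. Suppose that the interval of some giant does not contain $[\varepsilon,1/c-\varepsilon]$. We use (3.13) on two ranges of $u$.

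- For $u\ge1/c-\varepsilon/2$ we have $ku-f(u)\ge\varepsilon/2$. With $\theta=\theta_c$, the bound is $\exp(-\theta_cr(1+\varepsilon/2-o(1)))$.
- For $u\le1/c-\varepsilon/2$ we take $\theta=(1+\varepsilon')\theta_c$, where $\varepsilon'=c\varepsilon/4$. The bound is $\exp(-\theta_cr(1+\varepsilon'^2-o(1)))$.

Both bounds are $o(e^{-2cx/\sigma^2})$. There are $k$ giants with probability $O(b(r)^k)$, so these configurations contribute $o(q_k)$. The probability of $k$ giants whose intervals all contain $[\varepsilon,1/c-\varepsilon]$ is at most
$$(1+o(1))\,\big[b(r)(1/c-2\varepsilon)^{1-\alpha}\big]^k/k!.$$
As $b(r/c)\sim c^{\alpha-1}b(r)$, letting $\varepsilon\to0$ bounds the contribution of $k$ giants by $(1+o(1))q_k$.

Finally, let $k=m+1$ and $x\to\infty$. Given the giants, $Y=o(r)$ and $\max_{i\le\lambda L}|S_i^{(0)}+si/\lambda|=o(r)$ in probability. Indeed, the variance of the walk is $O(nr)=o(r^2)$, and truncation changes the means by $O(nrh^{-1-\delta})=o(r)$. Thus (3.13) has conditional probability $o(1)$ unless $\max_{u\le M}(f(u)-su)\ge1-\varepsilon$. By weak convergence, this case contributes at most
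$$(1-\varepsilon)^{-(\alpha-1)(m+1)}(1+o(1))\,q_{m+1}.$$
Letting $\varepsilon\to0$, and then $M\to\infty$ in (3.12), gives $\limsup P(W>x)/\Phi(x)\le1$.

**Lower bound.** Fix a small $\varepsilon>0$, and call $j\le\lambda L$ *big* if $V_j>\varepsilon r$. We bound from below the probabilities of the disjoint events that $W>x$ and exactly $k$ customers are big.

Let $k\le m$, $x=O(\log n)$ and $x\to\infty$. Put $N_1=\lfloor(1/c+\varepsilon)\lambda r\rfloor$. We require exactly $k$ big customers, all with $j>N_1$ and $v_j>u_j+\varepsilon$. The probability of this is asymptotic to
$$\frac{b(r)^k}{k!}\,\nu\{1/c+\varepsilon<u\le M,\ v>u+\varepsilon\}^k,$$
and the measure in this expression tends to $c^{\alpha-1}$ as $\varepsilon\to0$ and $M\to\infty$. Conditioning on these big customers makes the variables $V_j1(V_j\le h)$, $j\le N_1$, stochastically larger and keeps them independent.

Let $\tau$ be the first $i$ with $S_i^{(k)}>(n-k)x+\varepsilon n$. Tilt the unconditioned walk by $\theta_c$. By Lemma 3.2, the drift becomes $(1+o(1))c/\lambda$ and $N_1\psi(\theta_c)\to0$. Chebyshev's inequality shows that $\tau\le N_1$ with tilted probability tending to one. Since $\theta_ch\to0$,
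$$P(\tau\le N_1)\ge\exp\big(-2cx/\sigma^2-C\varepsilon-o(1)\big).$$

Suppose that $\tau\le N_1$ and $W\le x$. Then the big customers hold $k$ servers throughout $[B_\tau,W]$. Adding up the service given in this period to customers with $V_j\le h$, we get
$$S_\tau^{(k)}+R_\tau'(h)-R_0'(h)\le(n-k)x.$$
This contradicts the definition of $\tau$. We thus recover $q_k$, up to a factor that tends to one as $\varepsilon\to0$ and $M\to\infty$.

For bounded $x$ only $k=0$ is needed. The same argument applies with $N_1=\lfloor\lambda L\rfloor$, and the tilted probability of $\{\tau\le N_1\}$ is then at least $1-C/M$.

Let $k=m+1$ and $x\to\infty$. We require exactly $m+1$ big customers, with $f(u)-su>1+\varepsilon$ for some $u\le M$. Put $i=\lfloor u\lambda r\rfloor$, and suppose that $W\le x$. Each big customer then has $-T_j\le B_j\le W-ru_j+\varepsilon_nr$, so $B_j=-ru_j+o(r)$. Together the big customers receive $rf(u)-o(r)$ during $[-T_i,W]$. Since $R_0'(h)\le R=o(r)$, the capacity constraint gives
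$$S_i^{(0)}+rf(u)\le r+o(r).$$
But $S_i^{(0)}=-sur+o(r)$ in conditional probability. So $W>x$ with conditional probability tending to one. As $\varepsilon\to0$ and $M\to\infty$, the probability of these configurations recovers $q_{m+1}$. Hence $\liminf P(W>x)/\Phi(x)\ge1$. $\square$

### Proof of Corollary 2.3

(a) Put $x=\zeta\kappa\ell$, and suppose first that $s\ge1/2$. Then $x\asymp\ell$ and $n/K\asymp(1-\rho)^{-1}$. Hence $\log t_k\sim\ell$ and $\log(b(t_k)/K)\sim-(\alpha-2)\ell$, uniformly in $k\le k^*$. Since $|\log(K^k/k!)|\le CK$,
$$-\log p_k=(\alpha-2)\,\ell\,[k+(s-k)^+\zeta]+o(K\ell).$$
The expression in brackets is linear on $[0,s]$ and increasing afterwards. Its minimum over the integers is attained at $0$, $\lfloor s\rfloor$ or $\lceil s\rceil$, and is of order $K$. Theorem 2.1 now gives the claim.

If $s<1/2$, then $nx\asymp\ell/(1-\rho)$, $\omega\asymp1/s$ and $p_2\le Cp_1$. Thus
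$$\omega p_1\asymp(1-\rho)^{-1}P(X>nx)=e^{-(\alpha-2+o(1))\ell},\qquad p_0=e^{-(\alpha-2)s\zeta\ell},$$
and the claim follows again.

(b) Here $b(z)/K\asymp Ze^{-2x/\sigma^2}$. Since $t_k\ge z/3$, we get $p_k\le C^KZ^kp_0$ for every $k\le k^*$. For $k=\lfloor s/2\rfloor\ge s/4$ we have $t_k\asymp z$, so $p_k\ge C^{-K}Z^kp_0$. Both statements follow from Theorem 2.1. $\square$

### Proof of Corollary 2.4

Let $x=\zeta\kappa\ell$ with $\zeta$ bounded, and note that $\ell=\log n+O(1)$. Then
$$q_k=n^{-(\alpha-2)[s\zeta+k(1-\zeta)]+o(1)}\quad(k\le m),\qquad q_{m+1}=n^{-(\alpha-2)(m+1)+o(1)}.$$
The dominant term is $q_0$ for $\zeta<1$, $q_m$ for $1<\zeta<1/(s-m)$, and $q_{m+1}$ for $\zeta>1/(s-m)$. When $m=0$, it is $q_0$ for all $\zeta<1/s$. If $\zeta\to\infty$, then $q_{m+1}$ dominates, as noted in the proof of Theorem 2.2. The result follows from that theorem. $\square$

## 4. Numerical approximations

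Theorem 2.2 suggests approximating $P(W>x)$ by $\Phi(x)$, which requires no choice between the three regions. As an illustration, take Poisson arrivals and $\bar F(t)=(1+t/2)^{-3}$. Then $\sigma^2=4$, $\kappa=2$ and $P(X>t)=(1+t/2)^{-2}$. Let $n=100$ and $\lambda=98.5$, so that $s=3/2$. Direct integration gives $\Theta(3/2)=3/4-\log2$, and for $x\ge1$,
$$\Phi(x)=e^{-3x/4}+\frac{98.5\,e^{-x/4}}{(1+100x)^2}+\frac{(3/4-\log2)\,98.5^2}{(1+50x)^4}.$$

| $x$ | No long job, $q_0$ | One long job, $q_1$ | Two long jobs, $q_2$ |
|---|---|---|---|
| 10 | $5.5\times10^{-4}$ | $8.1\times10^{-6}$ | $8.8\times10^{-9}$ |
| 20 | $3.1\times10^{-7}$ | $1.7\times10^{-7}$ | $5.5\times10^{-10}$ |
| 30 | $1.7\times10^{-10}$ | $6.0\times10^{-9}$ | $1.1\times10^{-10}$ |
| 40 | $9.4\times10^{-14}$ | $2.8\times10^{-10}$ | $3.4\times10^{-11}$ |
| 60 | $2.9\times10^{-20}$ | $8.4\times10^{-13}$ | $6.8\times10^{-12}$ |

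At $x=30$, the middle term is about twenty times the sum of the heavy-traffic and heavy-tail approximations. Adding those two, which works for a single server, would therefore miss the main contribution to $\Phi$. The dominant term changes near $x=21.5$ and $x=50$, whereas $x_1\approx8.4$ and $x_2\approx16.8$. The corrections to (1.3) are of order $\log\ell$ in this example and are substantial at this size, so the full sum is preferable to the thresholds. These values are evaluations of the formula. We have not compared them with simulation, and Theorem 2.2 does not give a rate of convergence.
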